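\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}\,}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf General Tridiagonal Random Matrix Models,\\ Fluctuations for Rough Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For tridiagonal random matrices with independent entries of power growth, Popescu proved a central limit theorem for polynomial test functions, assuming moments of all orders. We prove it with two moments, for every $C^1$ function with bounded derivative. If the relative noise in row $k$ is $k^{-\epsilon}$ with $0<\epsilon\le1/2$ and the means are regular, we prove it for every absolutely continuous $f$ such that $|f'|$ has finite logarithmic energy, and also, with a logarithmic correction, for the counting function. The energy condition is sharp for increasing functions, and we determine exactly the Sobolev spaces on which the theorem holds for all these models. In particular, finiteness of the limiting variance is not sufficient, even for the Gaussian $\beta$-ensemble with $\beta\ge6$ even. If the noise is as large as the entries, no moments are needed and bounded variation suffices.
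\end{abstract}

\section{Introduction}

A symmetric tridiagonal matrix with independent entries is the simplest random matrix that can reproduce the spectrum of the classical ensembles. Let
\begin{equation}\label{model}
A_n=\begin{bmatrix} d_1&b_1&&\\ b_1&d_2&\ddots&\\ &\ddots&\ddots&b_{n-1}\\ &&b_{n-1}&d_n\end{bmatrix},\qquad X_n=n^{-\alpha}A_n,\quad \alpha>0,
\end{equation}
with all $d_k,b_k$ independent. For $\alpha=1/2$, $d_k\sim N(0,2/\beta)$ and $b_k\sim\chi_{k\beta}/\sqrt\beta$, this is the Dumitriu--Edelman model \cite{DE} of the Gaussian $\beta$-ensemble (G$\beta$E).

The general model was introduced by Popescu \cite{P}. Assuming that all moments of $b_k/k^\alpha$ converge and all moments of $d_k$ stay bounded, he found the limiting eigenvalue distribution. Assuming also that $b_k/k^\alpha$ fluctuates on the scale $k^{-\epsilon}$, $0\le\epsilon\le\alpha$, he proved that
\begin{equation}\label{Sn}
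S_n(f)=n^{\epsilon-1/2}\big(\Tr f(X_n)-\E\,\Tr f(X_n)\big)
\end{equation}
is asymptotically Gaussian for every polynomial $f$. Babet and Popescu \cite{BP} have since obtained the limiting distribution under a second moment assumption and for general deterministic profiles. The later fluctuation results for general entries that we know, \cite{Zd,T}, again concern polynomials. Functions of class $C^1$ are treated for G$\beta$E in \cite{T,NT}. For the one-dimensional Anderson model, smooth functions and the counting function are treated in \cite{PS,R} under conditions on the potential.

How rough can $f$ be? The limiting variance is a norm of type $H^{1/2}$, and for G$\beta$E Johansson \cite[Remark 2.5]{J} suggested that its finiteness should be enough. For smooth Wigner matrices, Landon and Sosoe \cite{LS} reached $H^{1/2+\delta}$ in the bulk, and the preprint \cite{Za} states the same for G$\beta$E with any $\beta>0$. For circular ensembles, on the other hand, Lambert \cite{L} noticed an obstruction at $\beta=4$ in the formulas of \cite{JM}.

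Our main result, Theorem~\ref{main}, needs only two moments and allows discrete entries. For $0<\epsilon\le1/2$ and regular means, it gives the central limit theorem whenever $f$ is absolutely continuous and
\begin{equation}\label{energy}
I(f)=\iint\Big(1+\log_+\frac1{|x-y|}\Big)|f'(x)|\,|f'(y)|\,dx\,dy<\infty .
\end{equation}
This covers every $f$ with compactly supported derivative in some $L^p$, $p>1$. For increasing $f$ with compactly supported derivative it says exactly that $f\in H^{1/2}_{\rm loc}$.

To see where \eqref{energy} comes from, take $\alpha=\epsilon=1/2$ and count the eigenvalues of $X_n$ above $x\in(0,2)$. Solutions of the eigenvalue equation start to oscillate at the row $\kappa=nx^2/4$. The rows before $\kappa$ contribute $O(1)$ to the count, while a row $k>\kappa$ shifts the phase by an amount of size $(k-\kappa)^{-1/2}$. The counts at two levels $x<y$, with turning points $\kappa<\kappa'$, should therefore have covariance at most of order
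\[
\sum_{\kappa'<k\le n}\frac1{\sqrt{(k-\kappa)(k-\kappa')}}\approx\log\frac1{y-x}.
\]
Integrating against $|f'(x)f'(y)|$ gives \eqref{energy}. The proof follows this outline. It uses the Pr\"ufer phase, as in \cite{KLS,K,NV}, and a splitting at the turning point, as in \cite{VV,ABZ}. The additional observation is that cutting the matrix into blocks costs a bounded \emph{variance} per block. Hence the phase has to be followed only over stretches where the total noise is bounded.

Section~\ref{s2} contains the cutting lemma. It gives the limiting distribution, and the central limit theorem for $\epsilon=0$, without any moments. Section~\ref{s3} proves the main theorem and the central limit theorem for the counting function. The latter is known for GUE \cite{G} and for $\beta$-ensembles \cite{BMP}, and its analogue for $\log|\det|$ of Jacobi matrices is in \cite{ABZ}.

Section~\ref{s4} shows that the results are sharp. For G$\beta$E with $\beta\ge6$ even, the central limit theorem fails for a H\"older function of any exponent below $1-2/\beta$. This disproves the $H^{1/2}$ conjecture for those $\beta$, and shows that the statement of \cite{Za} cannot hold for all $\beta$. It does not bear on $\beta\le4$. Section~\ref{s5} contains extensions and lists what remains open.

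\section{Convergence of the Distribution of Eigenvalues}\label{s2}

For an interval $B$ of indices, $A_B$ is the corresponding principal submatrix of $A$. We use two standard facts. The first is the rank inequality
\[
|\Tr f(H)-\Tr f(H')|\le\|f\|_{TV}\,\mathrm{rank}(H-H'),
\]
where $\|f\|_{TV}$ is the total variation. The second is the Efron--Stein inequality $\var F\le\frac12\sum_i\E(F-F^{(i)})^2$, where $F^{(i)}$ is obtained by resampling the $i$th of the independent arguments of $F$.

\begin{lemma}\label{cut}
Let $A$ be symmetric and tridiagonal with independent entries, and partition its index set into $q$ intervals $B$. Then $\Delta=\Tr f(A)-\sum_B\Tr f(A_B)$ satisfies
\[
|\Delta|\le2q\|f\|_{TV},\qquad\var\Delta\le32q\|f\|_{TV}^2 .
\]
\end{lemma}

\begin{proof}
Erasing one $b_k$ is a perturbation of rank at most $2$, which gives the first bound. Now group the variables as $(d_k,b_k)_{k\in B}$. Erasing the two couplings at the ends of $B$ changes $\Tr f(A)$ by at most $4\|f\|_{TV}$, and turns it into $\Tr f(A_B)$ plus a term that does not involve this group. So resampling the group changes $\Delta$ by at most $8\|f\|_{TV}$, and Efron--Stein applies.
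\end{proof}

\begin{theorem}\label{lln}
Assume only that $b_k/k^\alpha\to Y$ and $d_k/k^\alpha\to Y'$ in distribution. Let $J_M$ be the $M\times M$ tridiagonal matrix with independent copies of $Y'$ on the diagonal and of $Y$ off it. Let $\mu_M$ be the mean eigenvalue distribution of $T^\alpha J_M$, where $T$ is independent and uniform on $[0,1]$.
\begin{enumerate}
\item The measures $\mu_M$ converge to a probability measure $\mu$, and almost surely the eigenvalue distribution of $X_n$ converges weakly to $\mu$.
\item If $f$ has bounded variation and is continuous at $0$, then
\[
\frac{\Tr f(X_n)-\E\,\Tr f(X_n)}{\sqrt n}\Rightarrow N(0,\sigma^2),\qquad\sigma^2=\lim_{M\to\infty}\frac1M\int_0^1\var\Tr f(t^\alpha J_M)\,dt .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $f$ as in part 2. Cut $[1,n]$ into intervals $B$ of length $M$, the last one possibly shorter, and put $F_{n,M}=\sum_B\Tr f((X_n)_B)$. The summands are independent and bounded.

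For $t\in(0,1)$, the block containing $\lceil tn\rceil$ converges in law to $t^\alpha J_M$. The discontinuities of $f$ are countable and differ from $0$. By Fubini's theorem, for almost every $t$, almost surely none of them is an eigenvalue of $t^\alpha J_M$. Bounded convergence gives
\[
\frac{\E F_{n,M}}n\to\int f\,d\mu_M,\qquad\frac{\var F_{n,M}}n\to\sigma_M^2:=\frac1M\int_0^1\var\Tr f(t^\alpha J_M)\,dt .
\]
By Hoeffding's inequality and Borel--Cantelli, $F_{n,M}/n$ converges almost surely. By Lindeberg's theorem, $(F_{n,M}-\E F_{n,M})/\sqrt n\Rightarrow N(0,\sigma_M^2)$.

By Lemma~\ref{cut}, both the size and the variance of $\Tr f(X_n)-F_{n,M}$ are $O(1+n/M)$, with constants depending only on $\|f\|_{TV}$. Hence $\mu_M$ is Cauchy in the Kolmogorov distance and $\sigma_M$ is Cauchy. Letting $M\to\infty$ proves part 2, and also part 1, for which countably many $f$ suffice.
\end{proof}

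\section{Fluctuations}\label{s3}

From now on $\epsilon>0$ and
\begin{equation}\label{H1}
b_k=k^\alpha(1+r_k+k^{-\epsilon}Z_k),\qquad d_k=k^\alpha(r_k'+k^{-\epsilon}W_k).
\end{equation}
Here $r_k,r'_k\to0$ are deterministic, and the $Z_k,W_k$ are independent and centered. We assume that for some $\Xi\ge0$ with $\E\,\Xi^2<\infty$ and all $t\ge0$,
\begin{equation}\label{H2}
P(|Z_k|>t),\ P(|W_k|>t)\le P(\Xi>t),\qquad\E Z_k^2\to\sigma_Z^2,\quad\E W_k^2\to\sigma_W^2 .
\end{equation}
For identically distributed noise this just means finite variance. For rough test functions we also need
\begin{equation}\label{H3}
\epsilon\le1/2,\qquad|r_k|+|r'_k|=O(k^{-2\epsilon}).
\end{equation}
The G$\beta$E satisfies all three conditions, with $\alpha=\epsilon=1/2$ and $\sigma_W^2=4\sigma_Z^2=2/\beta$. Define
\begin{gather*}
g_j(t)=\frac1\pi\int_0^\pi f'(2t^\alpha\cos\theta)\cos(j\theta)\,d\theta,\qquad j=0,1,\\
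\sigma^2(f)=\int_0^1t^{2\alpha-2\epsilon}\big(\sigma_W^2g_0(t)^2+4\sigma_Z^2g_1(t)^2\big)\,dt .
\end{gather*}
The substitution $x=2t^\alpha\cos\theta$ and Fubini's theorem give
\begin{equation}\label{L1}
\int_\delta^1|g_j(t)|\,dt\le C_\delta\|f'\|_1\qquad(\delta>0).
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{H2}. Then
\[
S_n(f)\Rightarrow N(0,\sigma^2(f))\quad\text{and}\quad\var S_n(f)\to\sigma^2(f)<\infty
\]
in each of the following cases.
\begin{enumerate}
\item $\epsilon<\alpha+1/2$, and $f$ is $C^1$ with bounded derivative.
\item \eqref{H3} holds, and $f$ is absolutely continuous with $I(f)<\infty$. In this case $\var S_n(f)\le C\,I(f)$, with $C$ independent of $n$ and $f$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part 1 contains the convergence in law in \cite[Theorem 3]{P} when $\epsilon>0$ and $m_2=\lim\E b_k^2/k^{2\alpha}>0$. Indeed, replace $b_k$ by $|b_k|$, which does not change the spectrum, and rescale so that $m_2=1$. The hypotheses of \cite{P} then give \eqref{H1} and \eqref{H2}, with noise bounded in every $L^p$. So $\|X_n\|$ has bounded moments and $P(\|X_n\|>3)$ decays faster than any power of $n$. A polynomial may therefore be modified outside $[-3,3]$.
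\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
For functions $\chi_0,\chi_1$ on $(0,1]$ put
\begin{equation}\label{Ln}
L_n=n^{-1/2}\Big(\sum_{k\le n}\chi_0(k/n)W_k+2\sum_{k<n}\chi_1(k/n)Z_k\Big).
\end{equation}
Choose $\chi_j(t)=t^{\alpha-\epsilon}g_j(t)$. The $g_j$ are bounded and continuous, $\alpha-\epsilon>-1/2$, and the $Z_k^2,W_k^2$ are uniformly integrable. So $\var L_n\to\sigma^2(f)$, and Lindeberg's theorem applies to $L_n$. It remains to show that $\var(S_n(f)-L_n)\to0$.

We have
\[
\frac{\partial S_n(f)}{\partial W_k}=\frac{(k/n)^{\alpha-\epsilon}}{\sqrt n}f'(X_n)_{kk},\qquad
\frac{\partial S_n(f)}{\partial Z_k}=\frac{2(k/n)^{\alpha-\epsilon}}{\sqrt n}f'(X_n)_{k,k+1}.
\]
Hence replacing $W_k$ by an independent copy $W_k'$ changes $S_n(f)-L_n$ by
\[
n^{-1/2}(k/n)^{\alpha-\epsilon}(W'_k-W_k)\gamma_{n,k}.
\]
Here $\gamma_{n,k}$ is the average of $f'(X_n)_{kk}-g_0(k/n)$ as the $k$th variable moves from $W_k$ to $W'_k$. In particular $|\gamma_{n,k}|\le2\|f'\|_\infty$.

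Let $k/n\to t\in(0,1)$. Uniformly along this segment, the entries of $X_n$ at bounded distance from row $k$ converge in probability to $0$ on the diagonal and to $t^\alpha$ off it. So the moments of the spectral measures at rows $k,k+1$ converge to those of the constant Jacobi operator on $\mathbb Z$. The limits are compactly supported, so the measures converge weakly. This gives $f'(X_n)_{kk}\to g_0(t)$ and $f'(X_n)_{k,k+1}\to g_1(t)$ in probability.

By uniform integrability, $\E[(W'_k-W_k)^2\gamma_{n,k}^2]\to0$, and the same argument applies to $Z_k$. Efron--Stein and dominated convergence in $t$ complete the proof.
\end{proof}

In the rest of this section we assume \eqref{H3}. Fix a level $\lambda>0$ and let $N_B=N_B(\lambda)$ be the number of eigenvalues of $A_B$ larger than $\lambda$. Set
\[
\nu=n^{1-2\epsilon},\qquad\kappa=(\lambda/2)^{1/\alpha},\qquad u_*=\kappa^{-4\epsilon/3},\qquad K=\lfloor\kappa+\kappa u_*\rfloor+k_0,
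\]
where $k_0$ is a large constant fixed below. The constants $c,C$ do not depend on $n$ or $\lambda$.

\subsection{Before the Turning Point}

\begin{lemma}\label{self}
For any symmetric tridiagonal matrix with independent entries, the number $N$ of eigenvalues above a given level satisfies $\var N\le C(1+\E N)$, with $C$ absolute.
\end{lemma}

\begin{proof}
By interlacing, deleting a row and its column lowers the count by $0$ or $1$.

Suppose first that $\E N\le3$, so that $P(N\ge6)\le1/2$. Let $k^*$ be the first $k$ with $N_{[1,k]}=6$. On $\{k^*=k\}$, deleting row $k+1$ shows that $N\le7+N_{[k+2,n]}$. The last variable is at most $N$ and is independent of $\{k^*=k\}$. Thus $P(N\ge j+7)\le\frac12P(N\ge j)$, and $\E N^2\le C$.

In general, cut the index set from left to right into maximal intervals with $\E N_B\le3$, say $q$ of them. Each interval except the last has mean count above $2$, and above $1$ after its last index is deleted. These shortened blocks form a direct sum which is a principal submatrix, so $q-1\le\E N$. Lemma~\ref{cut} and the first case give $\var N\le Cq$.
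\end{proof}

\begin{lemma}\label{hyp}
$\E N_{[1,K]}\le C(1+\kappa^{1-2\epsilon})$.
\end{lemma}

\begin{proof}
We use the Birman--Schwinger principle. We may assume $\kappa\ge2$ and, at a cost of $k_0$, replace $K$ by $m=\lfloor\kappa+\kappa u_*\rfloor\le2\kappa$. For $k\le m$ put $u_k=\max(1-k/\kappa,u_*)$. This sequence is nonincreasing, $u_k\le2u_{k+1}$, and $\kappa u_k\ge\max(1,|k-\kappa|)$.

{\bf Step 1: the unperturbed matrix.} Let $H$ be the $m\times m$ matrix with zero diagonal and off-diagonal entries $k^\alpha$. With $\psi_0=\psi_{m+1}=0$,
\[
\langle\psi,(\lambda-H)\psi\rangle=\sum_{k=1}^mk^\alpha(\psi_{k+1}-\psi_k)^2+\sum_{k=1}^m\big(\lambda-k^\alpha-(k-1)^\alpha\big)\psi_k^2 .
\]
Let $\Pi$ project on the coordinates $k\ge\kappa(1-u_*)$, and put $Q=1-H/\lambda+C_1u_*\Pi$. For a large constant $C_1$,
\[
\langle\psi,Q\psi\rangle\ge c\sum_{k=1}^m\big((\psi_k-\psi_{k-1})^2+u_k\psi_k^2\big).
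\]
(For $k-1<\kappa/2$ the difference terms are controlled by the terms $u_j\psi_j^2$.) By monotonicity of $u_k$ and Cauchy--Schwarz,
\[
\psi_k^2=\sum_{j\le k}(\psi_j-\psi_{j-1})(\psi_j+\psi_{j-1})\le Cu_k^{-1/2}\langle\psi,Q\psi\rangle .
\]
So $G=Q^{-1}$ and $U=\mathrm{diag}(u_k)$ satisfy
\begin{equation}\label{green}
G_{kk}\le Cu_k^{-1/2},\qquad GUG\le CG .
\end{equation}

{\bf Step 2: splitting the perturbation.} We have $A_{[1,m]}-\lambda=\lambda(V-Q)$, where $V=(A_{[1,m]}-H)/\lambda+C_1u_*\Pi$. Thus $N_{[1,m]}$ counts the eigenvalues of $G^{1/2}VG^{1/2}$ above $1$.

The random part of $V$ is $\sum_ie_k\xi_iP_i$. Here $\xi_i$ runs over the variables $W_k,Z_k$, the index $k=k(i)$ is the row, $e_k=k^{\alpha-\epsilon}/\lambda$, and $P_i$ is the symmetric $0$--$1$ matrix marking the entry. By \eqref{green}, $T_i=G^{1/2}P_iG^{1/2}$ has rank at most $2$ and norm at most $Cu_k^{-1/2}$.

Put $v_k=e_ku_k^{-1/2}$ and $\hat\xi_i=\xi_i\one_{\{v_k|\xi_i|\le1\}}$. Write $G^{1/2}VG^{1/2}=V_1+V_2+V_3$, where
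\[
V_1=\sum_ie_k(\xi_i-\hat\xi_i)T_i,\qquad V_2=\sum_ie_k(\hat\xi_i-\E\hat\xi_i)T_i,
\]
and $V_3$ is deterministic. By Weyl's inequalities,
\[
N_{[1,m]}\le\mathrm{rank}\,V_1+16\,\Tr V_2^4+2\,\Tr|V_3| .
\]
Let $\Phi(t)=\min(t,t^4)$. Each of $P(\xi_i\ne\hat\xi_i)$, $v_k|\E\hat\xi_i|$ and $v_k^4\E\hat\xi_i^4$ is at most $\E\Phi(v_k\Xi)$. Expanding the fourth power and using $\Tr(T_iT_j)^2\le\Tr T_i^2T_j^2$, we get
\[
\E\,\Tr V_2^4\le C\sum_k\E\Phi(v_k\Xi)+C\,\Tr\Big(\sum_ie_k^2T_i^2\Big)^2 .
\]
Now $T_i^2\le Cu_k^{-1/2}G^{1/2}P_i^2G^{1/2}$. Hence $\sum_ie_k^2T_i^2\le CG^{1/2}\Gamma G^{1/2}$, where $\Gamma$ is diagonal with $\Gamma_k=e_k^2u_k^{-1/2}$. By the arithmetic--geometric mean inequality and \eqref{green},
\[
\Tr(G\Gamma)^2=\sum_{j,k}G_{jk}^2\Gamma_j\Gamma_k\le\sum_j\frac{\Gamma_j^2}{u_j}(GUG)_{jj}\le C\sum_je_j^4u_j^{-5/2}.
\]
Bounding $\Tr|V_3|$ term by term with \eqref{H3} and \eqref{green}, we arrive at
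\[
\E N_{[1,m]}\le C\sum_{k\le m}\Big(\E\Phi(v_k\Xi)+e_k^4u_k^{-5/2}+\frac{k^{\alpha-2\epsilon}}{\kappa^\alpha}u_k^{-1/2}\Big)+C\kappa u_*^{3/2}.
\]

{\bf Step 3: summation.} We have $\kappa u_*^{3/2}=\kappa^{1-2\epsilon}$, and the third term in the sum adds up to $O(\kappa^{1-2\epsilon})$. For $k\le\kappa/2$ the first two terms are $O(e_k^2)$, because $\Phi(t)\le t^2$, and $\sum e_k^2=O(\kappa^{1-2\epsilon})$. For $k>\kappa/2$ the second term adds up to $O(\kappa^{1-4\epsilon}u_*^{-3/2})=O(\kappa^{1-2\epsilon})$. In the same range $v_k^2\le C\kappa^{1-2\epsilon}/(1+|k-\kappa|)$. Since $\sum_{j\ge1}\Phi(\sqrt{a/j})\le4a$ for all $a\ge0$, the first term adds up to $O(\kappa^{1-2\epsilon}\E\,\Xi^2)$.
\end{proof}

\subsection{After the Turning Point}

For $k\ge K$ define the cost of step $k$, and of a set $B$ of steps, by
\[
c_k=\frac{k^{1-2\epsilon}}{k-\kappa},\qquad c(B)=\sum_{k\in B}c_k .
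\]
The sequence $c_k$ decreases, and $c_K\to0$ uniformly in $\kappa$ as $k_0\to\infty$. Let $\mathcal F_k$ be generated by $Z_j$, $j\le k$, and $W_j$, $j\le k+1$. This filtration does not depend on $\lambda$.

\begin{proposition}\label{dec}
There are $\mathcal F_k$-martingale differences $D_k=D_k(\lambda)$ such that
\begin{equation}\label{d1}
N_{[1,n]}-\E N_{[1,n]}=\frac1\pi\sum_{K\le k<n}D_k+R,\qquad\E R^2\le C\nu .
\end{equation}
For every interval $B\subset[K,n)$, the sum $D_B=\sum_{k\in B}D_k$ satisfies
\begin{equation}\label{d2}
\E D_B^2\le C(1+c(B)).
\end{equation}
Moreover,
\begin{equation}\label{d3}
\E D_k^2\le Cc_k\exp\Big(C\sum_{k\le j<n}c_j\Big).
\end{equation}
\end{proposition}

\begin{proof}
If $K\ge n$, then $\E N_{[1,n]}\le C\nu$ by Lemma~\ref{hyp}. (If $\kappa>n$, first lower $\lambda$ until $\kappa=n$.) Lemma~\ref{self} then gives \eqref{d1}. So let $K<n$. The same lemmas give $\var N_{[1,K-1]}\le C\nu$, and by Lemma~\ref{cut} it suffices to study $N_{[K,n]}$.

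{\bf Step 1: truncation.} Let $\gamma>0$ be a small constant. For $K\le k<n$, replace each of $Z_k,W_{k+1}$ by $0$ if its modulus exceeds $\gamma c_k^{-1/2}$. Also replace $d_K$ by $0$. Call $\tilde A$ the resulting matrix on $[K,n]$, and $\tilde N$ its count. The expected number of modified entries is at most
\[
1+2\sum_{k\ge K}P\big(\nu\,\Xi^2>\gamma^2(k-\kappa)\big)\le C\nu .
\]
Cut $[K,n]$ into $O(\nu)$ intervals $B$, each with at most $4$ modified entries on average. By the rank inequality, the independent variables $N_B-\tilde N_B$ have bounded second moments. Applying Lemma~\ref{cut} to both matrices gives $\var(N_{[K,n]}-\tilde N)\le C\nu$.

{\bf Step 2: the phase.} Put $a_k=k^\alpha$ and write $\lambda=2a_k\cos\eta_k$ with $0<\eta_k<\pi/2$. Set
\[
s_k=\sin\eta_k,\qquad\zeta_k=a_ke^{i\eta_k},\qquad y_k=\frac{a_{k+1}s_{k+1}-a_ks_k}{a_k}.
\]
Since $s_k^2=1-(\kappa/k)^{2\alpha}\asymp(k-\kappa)/k$, we have
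\begin{equation}\label{sizes}
k^{-2\epsilon}/s_k^2\asymp c_k,\qquad0\le y_k/s_k\le C/(k-\kappa)\le Cc_k .
\end{equation}
Let $p_{K-1}=1$, $p_k=\det(\lambda-\tilde A_{[K,k]})$ and $\Psi_k=p_k-\bar\zeta_kp_{k-1}$. If $\theta$ is an argument of $\Psi_k$, then
\begin{equation}\label{signs}
p_{k-1}=\frac{|\Psi_k|\sin\theta}{a_ks_k},\qquad p_k=\frac{|\Psi_k|\sin(\theta+\eta_k)}{s_k}.
\end{equation}
The recurrence $p_{k+1}=(\lambda-\tilde d_{k+1})p_k-\tilde b_k^2p_{k-1}$ becomes $\Psi_{k+1}=\zeta_k\Psi_k(1+w_k(\theta))$, with
\begin{equation}\label{w}
w_k(\theta)=\frac{e^{-i(\theta+\eta_k)}}{s_k}\Big[\Big(iy_k-\frac{\tilde d_{k+1}}{a_k}\Big)\sin(\theta+\eta_k)-\Big(\frac{\tilde b_k^2}{a_k^2}-1\Big)\sin\theta\Big].
\end{equation}
By \eqref{sizes} and the truncation, $|w_k|$ and $|w'_k|$ are at most $C(\gamma+c_k)$. Fix $\gamma$, and then $k_0$, so that they are at most $1/4$ and $c_k\le1$.

The truncated variables have means $O(\sqrt{c_k})$ and bounded second moments. So $w_k(\theta)$ and $w_k'(\theta)$ have means and second moments $O(c_k)$. The functions $\phi_k=\mathrm{Arg}(1+w_k)$ are independent and $\pi$-periodic. By Taylor's formula they satisfy, uniformly in $\theta$,
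\begin{equation}\label{phi}
|\phi_k|,\ |\phi'_k|\le1/3,\qquad|\E\phi_k(\theta)|+|\E\phi'_k(\theta)|+\E\phi_k(\theta)^2\le Cc_k .
\end{equation}
Since $\Psi_K=\zeta_K$, an argument of $\Psi_k$ is given by the Markov chain
\[
\theta_K=\eta_K,\qquad\theta_{k+1}=\theta_k+\eta_k+\phi_k(\theta_k).
\]

Suppose that no $p_k$ vanishes. By \eqref{signs}, $\sin\theta_{k+1}$ and $\sin(\theta_k+\eta_k)$ have the same sign, and the two angles differ by less than $\pi$. Hence
\[
\lfloor\theta_{k+1}/\pi\rfloor=\lfloor(\theta_k+\eta_k)/\pi\rfloor=\lfloor\theta_k/\pi\rfloor+\one_{\{p_{k-1}p_k<0\}}.
\]
By Sturm's theorem, $\tilde N$ is the number of sign changes in $p_{K-1},\dots,p_n$. So $|\tilde N-\theta_n/\pi|\le2$. If some $p_k$ vanishes, the same bound follows by lowering the diagonal slightly and passing to the limit.

{\bf Step 3: the martingale.} Define $h_n(\theta)=\theta$ and $h_k(\theta)=\E h_{k+1}(\theta+\eta_k+\phi_k(\theta))$. Put $D_k=h_{k+1}(\theta_{k+1})-h_k(\theta_k)$. These martingale differences add up to $\theta_n-\E\theta_n$, which proves \eqref{d1}.

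Since $1+\phi_k'>0$, \eqref{phi} gives $0<h'_k\le\prod_{k\le j<n}(1+Cc_j)$. Together with the bound on $\E\phi_k^2$, this proves \eqref{d3}.

Next, $h_k$ is increasing and $h_k(\theta+\pi)=h_k(\theta)+\pi$, so the oscillation of $h_k(\theta)-\theta$ is at most $\pi$. For $B=[s,t)$ it follows that
\begin{equation}\label{round}
\big|D_B-(\theta_t-\E[\theta_t\mid\theta_s])\big|\le\pi .
\end{equation}
By \eqref{phi}, $\theta_t-\theta_s-\sum_B\eta_k$ is a martingale of variance $O(c(B))$ plus a term bounded by $Cc(B)$. This proves \eqref{d2} when $c(B)\le2$. A general $B$ is a union of at most $1+c(B)$ such intervals, and their increments are orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
We first prove the variance bound. The matrix $-A_n$ is conjugate to $A_n$ with the signs of the $d_k$ reversed, so the two half-lines can be treated separately and in the same way. Assume then that $f'=0$ on $(-\infty,0)$, so that
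\[
\Tr f(X_n)=nf(0)+\int_0^\infty f'(x)N_{[1,n]}(xn^\alpha)\,dx .
\]
The remainders in \eqref{d1} contribute at most $C\|f'\|_1\le C\sqrt{I(f)}$ to the $L^2$ norm of $S_n(f)$. With $\Theta(x)=\sum_kD_k(xn^\alpha)$, it therefore suffices to show that
\begin{equation}\label{logcov}
|\E\,\Theta(x)\Theta(y)|\le C\nu\Big(1+\log_+\frac1{y-x}\Big),\qquad0<x<y .
\end{equation}
Use primes for the quantities attached to $y$. We may assume $K'<n$, since otherwise $\Theta(y)=0$. Then $y<2$, and $h=\kappa'-\kappa$ satisfies $cn(y-x)^{\max(1,1/\alpha)}\le h\le n$. So it is enough to get the bound $C\nu(1+\log(n/h))$.

For $0\le m\le\log_2n$ let $B_m=\{k\in[K',n):2^m\le k-\kappa'<2^{m+1}\}$. Then
\[
c'(B_m)\le\nu,\qquad c(B_m)\le\nu\min(1,2^m/h).
\]
By orthogonality and \eqref{d2},
\[
|\E\,\Theta(x)\Theta(y)|=\Big|\sum_m\E D_{B_m}D'_{B_m}\Big|\le C\sqrt\nu\sum_m\|D_{B_m}\|_2 .
\]

{\bf Case 1: $\epsilon<1/2$.} By \eqref{d2}, the right side is at most
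\[
C\sqrt\nu\log n+C\nu\sum_m\min(1,2^m/h)^{1/2}\le C\nu(1+\log(n/h)),
\]
because $\log n\le C\sqrt\nu$.

{\bf Case 2: $\epsilon=1/2$.} Now $\nu=1$, and $\sum_{k\le j<n}c_j\le1+\log(n/h)$ for $k\ge K'$. By \eqref{d2} and \eqref{d3},
\[
\|D_{B_m}\|_2\le C\min\big(1,(n/h)^C(2^m/h)^{1/2}\big).
\]
The minimum equals $1$ for $O(1+\log(n/h))$ values of $m$, and the other terms form a geometric series.

This proves \eqref{logcov}, and hence $\var S_n(f)\le CI(f)$.

To pass to the limit, consider the seminorm
\[
\|f\|_*=\|f'\|_1+\sup_n\|S_n(f)\|_2\le C\sqrt{I(f)} .
\]
By dominated convergence in \eqref{energy}, we can approximate $f$ in $\|\cdot\|_*$ by functions with bounded, compactly supported derivative. The kernel in \eqref{energy} is locally bounded on $L^2$, so we can even find $f_m$ with continuous, compactly supported derivative and $\|f-f_m\|_*\to0$.

Part 1 applies to $f_m$ and shows that $\sigma(f_m-f_l)\to0$ as $m,l\to\infty$. By \eqref{L1} the functions $g_j$ of $f_m$ converge locally in $L^1$ to those of $f$. Hence $\sigma(f_m)\to\sigma(f)<\infty$. Since $\sup_n\|S_n(f)-S_n(f_m)\|_2\to0$, both conclusions pass from $f_m$ to $f$.
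\end{proof}

\subsection{The Counting Function}

An indicator function has infinite energy, and it needs a larger normalization. Put $\tau^2=\sigma_W^2+4\sigma_Z^2$.

\begin{theorem}\label{count}
Assume \eqref{H1}--\eqref{H3}. Let $0<x<2$, and let $\mathcal N_n$ be the number of eigenvalues of $X_n$ above $x$. Then
\[
\frac{\mathcal N_n-\E\mathcal N_n}{\sqrt{n^{1-2\epsilon}\log n}}\Rightarrow N\Big(0,\ \frac{\epsilon\tau^2}{4\pi^2\alpha}\Big(\frac x2\Big)^{(1-2\epsilon)/\alpha}\Big).
\]
\end{theorem}

For G$\beta$E the limiting variance is the familiar $1/(\pi^2\beta)$.

\begin{proof}
Let $\lambda=xn^\alpha$, $\ell=\log n$ and $\mathcal W=\{k:\kappa u_*\ell\le k-\kappa\le\kappa/\ell\}$. Then $c(\mathcal W)\sim\frac43\epsilon\kappa^{1-2\epsilon}\ell$, while the other steps cost $O(\nu\log\ell)$. By \eqref{d1} and \eqref{d2}, it suffices to study $D_{\mathcal W}/\pi$.

Uniformly on $\mathcal W$ we have $\eta_k\to0$, $c_k/\eta_k=O(\ell^{-3/2})$, $k^{-2\epsilon}/s_k^2\sim c_k/(2\alpha)$ and $y_k/s_k\sim1/(2(k-\kappa))$. By \eqref{w} and uniform integrability, uniformly in $\theta$,
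\[
w_k(\theta)=-\sqrt{c_k/(2\alpha)}\,e^{-i\theta}\sin\theta\,(W_{k+1}+2Z_k)+o(\sqrt{c_k})\quad\text{in }L^2,
\]
\[
\E w_k(\theta)=i(y_k/s_k)e^{-i\theta}\sin\theta+o(c_k),\qquad\E|w_k(\theta)|^3=o(c_k).
\]
Hence, for a fixed trigonometric polynomial $\mathcal P$,
\begin{equation}\label{mv}
\E\phi_k(\theta)=c_k(\mathcal P(\theta)+o(1)),\qquad\var\phi_k(\theta)=c_k\Big(\frac{\tau^2}{2\alpha}\sin^4\theta+o(1)\Big).
\end{equation}

Fix $M\ge1$ and cut $\mathcal W$ into intervals with $M\le c(B)\le M+1$, discarding a last incomplete one. Take such a $B=[s,t)$ and condition on $\theta_s$. For a fixed integer $j\ne0$, let $q_k=c_k/(e^{ij\eta_k}-1)$. Then
\[
c_ke^{ij\theta_k}=q_k\big(e^{ij\theta_{k+1}}-e^{ij\theta_k}\big)-q_ke^{ij(\theta_k+\eta_k)}\big(e^{ij\phi_k(\theta_k)}-1\big).
\]
The real and imaginary parts of $q_k$ are monotone and $O(\ell^{-3/2})$ on $\mathcal W$. Sum the first term by parts and use \eqref{phi} for the second. This gives $\sum_Bc_ke^{ij\theta_k}\to0$ in $L^2$, uniformly in $B$ and $\theta_s$.

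So the trigonometric polynomials in \eqref{mv} can be replaced by their means in sums over $B$. The drift over $B$ is deterministic up to $o(1)$, and
\[
\var(\theta_t\mid\theta_s)=\frac{3\tau^2}{16\alpha}c(B)+o(1).
\]
By \eqref{round}, the conditional variance of $D_B$ is $\frac{3\tau^2}{16\alpha}c(B)+O(\sqrt M)$. By \eqref{phi}, \eqref{round} and Burkholder's inequality, $\E D_B^4\le C_M$.

There are $O(\nu\ell/M)$ blocks, and $\nu\ell\to\infty$. If $M\to\infty$ slowly enough, the martingale central limit theorem \cite[Corollary 3.1]{HH} applies to $D_{\mathcal W}/\sqrt{\nu\ell}$. The limiting variance is $\lim\frac{3\tau^2}{16\alpha}c(\mathcal W)/(\nu\ell)$, which gives the stated constant after division by $\pi^2$.
\end{proof}

\section{Optimality}\label{s4}

We first show that for increasing functions the energy condition cannot be weakened in any nondegenerate model.

\begin{theorem}\label{mono}
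Assume \eqref{H1}--\eqref{H3} and $\tau>0$. Let $f$ be nondecreasing and absolutely continuous, with $f'$ supported in a compact subset of $(0,2)$. If $f\in H^{1/2}_{\rm loc}$, the conclusion of Theorem~\ref{main} holds. Otherwise $\var S_n(f)\to\infty$.
\end{theorem}

\begin{proof}
On bounded sets the kernel in \eqref{energy} is comparable to the one with Fourier transform $(1+\xi^2)^{-1/2}$. Since $f'\ge0$, we get $I(f)\asymp\|f'\|_{H^{-1/2}}^2$. So $I(f)<\infty$ if and only if $f\in H^{1/2}_{\rm loc}$, and the first claim follows.

For the second, take $L_n$ as in \eqref{Ln}, with $\chi_j$ continuous and vanishing near $0$. Use the blocks $2^m\le k-\kappa<2^{m+1}$ in \eqref{d2}. This gives
\[
|\cov(\Theta(x),L_n)|\le C\sum_{m\le\log_2n}\sqrt{\nu2^m/n}\le C\sqrt\nu ,
\]
and so $|\cov(S_n(f),L_n)|\le C\|f'\|_1$. For $C^1$ functions, the proof of part 1 of Theorem~\ref{main} shows that
\[
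\cov(S_n(f),L_n)\to\int_0^1t^{\alpha-\epsilon}\big(\sigma_W^2\chi_0g_0+4\sigma_Z^2\chi_1g_1\big)\,dt .
\]
By \eqref{L1} and density, this extends to our $f$. Applying Cauchy--Schwarz and taking the supremum over $\chi_0,\chi_1$, we get $\liminf\var S_n(f)\ge\sigma^2(f)$.

Finally, with $z=2t^\alpha$, both $g_0(t)$ and $g_1(t)$ are at least $c\int_{x<z}f'(x)(z-x)^{-1/2}dx$. Therefore
\begin{equation}\label{lower}
\sigma^2(f)\ge c\iint f'(x)f'(y)\int_{\max(x,y)}^2\frac{dz}{\sqrt{(z-x)(z-y)}}\,dx\,dy\ge c'I(f).\qedhere
\end{equation}
\end{proof}

It is natural to ask whether $H^{1/2}$ is also the right class for oscillating functions. It is not. For large $\beta$ the eigenvalues nearly form a lattice, and a test function can resonate with it.

We use the following result of Desrosiers and Forrester \cite[Section 3.1]{DF}. Let $\beta\ge4$ be even. Let $\rho_n$ be the density of the mean eigenvalue distribution of $X_n$ for G$\beta$E, let $\rho(x)=\frac1{2\pi}\sqrt{4-x^2}$, and let $F$ be the distribution function of $\rho$. Then, for each $x\in(-2,2)$,
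\begin{equation}\label{DF}
\rho_n(x)=\rho(x)-n^{-2/\beta}a(x)\cos\big(2\pi nF(x)+\varphi(x)\big)+o(n^{-2/\beta}),
\end{equation}
where $\varphi(x)=(1-2/\beta)\arcsin(x/2)$ and $a$ is positive and continuous. We do not need uniformity in $x$.

\begin{theorem}\label{counter}
Consider G$\beta$E with $\beta\ge6$ even, and let $0<s<1-2/\beta$. There is an $s$-H\"older function $f$, supported in $[-1,1]$, such that $\Tr f(X_n)-\E\,\Tr f(X_n)$ is not tight. In particular, the central limit theorem fails in $H^s$ for every $s<1-2/\beta$, and so in $H^{1/2}$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the Banach space of $s$-H\"older functions vanishing outside $[-1,1]$. Suppose that $S_n(f)$ is tight for every $f\in\mathcal C$.

{\bf Step 1: uniform tightness.} Fix $\delta>0$. The sets
\[
\{f:\sup_nP(|S_n(f)|>m)\le\delta/2\},\qquad m\ge1,
\]
are closed and cover $\mathcal C$. By Baire's theorem one of them contains a ball. Taking differences, we find $M$ such that
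\begin{equation}\label{baire}
P(|S_n(f)|>M\|f\|)\le\delta\quad\text{for all }n\text{ and all }f\in\mathcal C .
\end{equation}

{\bf Step 2: translation.} The diagonal entries of $X_n$ are $N(0,2/(\beta n))$. So the law of $X_n+1/n$ has a density with respect to the law of $X_n$, of $L^2$ norm $e^{\beta/4}$. Let $f$ be supported in $[-1/2,1/2]$ and let $n\ge2$. By \eqref{baire}, the variable $\Tr f(X_n+1/n)$ is within $M\|f\|$ of $\E\,\Tr f(X_n)$ with probability at least $1-e^{\beta/4}\sqrt\delta$. It is also within $M\|f\|$ of its own mean with probability at least $1-\delta$. For small $\delta$ these two events intersect. Hence
\begin{equation}\label{weak}
\Big|\int fq_n\Big|\le\frac{2M\|f\|}n,\qquad q_n(x)=\rho_n(x-1/n)-\rho_n(x).
\end{equation}

{\bf Step 3: an upper bound in $L^1$.} The variable $\frac1n\Tr X_n$ is $N(0,2/(\beta n^2))$ and is independent of the traceless part of $X_n$. So $|\hat q_n(\xi)|\le2e^{-\xi^2/(\beta n^2)}$.

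Choose $\gamma>0$ with $(1+\gamma)s<1-2/\beta$, and put $\Lambda=n^{1+\gamma}$. Let $\psi$ be an even real Schwartz function with $\hat\psi=1$ on $[-1,1]$, and put $\psi_\Lambda=\Lambda\psi(\Lambda\,\cdot)$. Then $\|q_n-q_n*\psi_\Lambda\|_\infty=O(n^{-2})$.

Let $g=\mathrm{sgn}(q_n)\one_{[-1/4,1/4]}$ and $f=\chi\cdot(g*\psi_\Lambda)$, where $\chi$ is smooth, supported in $[-1/2,1/2]$ and equal to $1$ on $[-1/3,1/3]$. Then $\|f\|\le C\Lambda^s$ and $\|f-g*\psi_\Lambda\|_\infty=O(n^{-2})$. Since $\|q_n\|_1\le2$, \eqref{weak} gives
\[
\int_{-1/4}^{1/4}|q_n|=\int fq_n+O(n^{-2})\le C\Lambda^s/n=o(n^{-2/\beta}).
\]

{\bf Step 4: a lower bound.} By Egorov's theorem, \eqref{DF} is uniform on a set $\Omega\subset[-1/2,1/2]$ whose complement in this interval has arbitrarily small measure. Uniformly on $\Omega\cap(\Omega+1/n)$,
\[
n^{2/\beta}|q_n(x)|=2a(x)\sin(\pi\rho(x))\,\big|\sin\big(2\pi nF(x)+\varphi(x)-\pi\rho(x)\big)\big|+o(1).
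\]
The main term is bounded. Since $0<\pi\rho\le1$ and $F'>0$, its integral over $[-1/4,1/4]$ has a positive limit. So $\int_{-1/4}^{1/4}|q_n|\ge cn^{-2/\beta}$ for large $n$, contradicting Step 3.

The last assertion holds because $\mathcal C\subset H^{s'}$ for all $s'<s$.
\end{proof}

\begin{corollary}
Let $s>0$ and $1\le p\le\infty$. The central limit theorem holds for every compactly supported $f\in W^{s,p}$ and every model satisfying \eqref{H1}--\eqref{H3} if and only if $s>1$, or $s=1$ and $p>1$.
\end{corollary}

\begin{proof}
In the stated range, $f'\in L^q$ for some $q>1$, so $I(f)<\infty$. If $s<1$, apply Theorem~\ref{counter} with $\beta$ large and a H\"older exponent in $(s,1)$.

Let $s=p=1$, and take any model with $\tau>0$. Tightness for all $f\in W^{1,1}$ supported in $[-2,2]$ would give \eqref{baire} for the $W^{1,1}$ norm. By Theorem~\ref{main}, $\sigma(f)$ would then be bounded on the smooth functions of the unit ball. This contradicts \eqref{lower}: let $f'$ be an approximate point mass at $1$ minus a fixed smooth bump of the same mass.
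\end{proof}

\section{Remarks and Extensions}\label{s5}

\subsection{Identically Distributed Entries}

The proof of Theorem~\ref{lln} also works for $\alpha=0$ when each of the sequences $b_k$ and $d_k$ is identically distributed. The full blocks then all have the law of $J_M$, so continuity at $0$ is not needed. This gives the central limit theorem for the one-dimensional Anderson model, with an arbitrary single-site law and any test function of bounded variation.

\subsection{Small Noise}

Some upper bound on $\epsilon$ is necessary in part 2 of Theorem~\ref{main}. Suppose that $1<\epsilon\le\alpha$, that the $Z_k,W_k$ are uniformly bounded, and that $\sigma_W>0$. Then $\|X_n-\E X_n\|=O(n^{-\epsilon})$, so each eigenvalue stays in a deterministic interval of length $O(n^{-\epsilon})$.

Let $f'$ be the indicator of the union of these intervals along a sparse sequence $n_j$. Then $S_{n_j}(f)=S_{n_j}(x)$, whose limiting variance is positive and does not depend on the sequence. But the union has arbitrarily small measure, so $\sigma^2(f)$ can be made arbitrarily small. Thus the conclusion fails for a Lipschitz function.

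\subsection{What Remains Open}

We have not treated continuous singular functions, or absolutely continuous functions in $H^{1/2}$ for which $I(f)=\infty$. We do not know whether Lipschitz functions are admissible for $1/2<\epsilon\le1$, or how far the condition on the means in \eqref{H3} can be relaxed. The corollary is a statement about the whole class of models, and an individual model may allow rougher functions. For G$\beta$E, Theorem~\ref{counter} suggests the Sobolev threshold $\max(1/2,1-2/\beta)$. We prove only that the threshold lies in $[1-2/\beta,1]$ for even $\beta\ge6$.

\end{document}
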